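\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\vir}{{\rm vir}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\age}{{\rm age}}
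\newcommand{\lk}{{\rm lk}}
\newcommand{\im}{{\rm Im}\,}

\begin{document}
\title[Quantum K-theory and quasi-modular forms]{Quantum K-theory of toroidal orbifolds and quasi-modular forms of several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

For a few special targets, the generating series of Gromov--Witten theory are governed by a modular group. Okounkov--Pandharipande \cite{OP} proved this for an elliptic curve $E$, and Milanov--Ruan \cite{MR} for the orbifold lines with weights $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$. We show that the same symmetry governs the integer-valued invariants of quantum K-theory. We also show that in higher dimension it extends to an arithmetic group acting on many K\"ahler parameters at once.

The first example can be computed by hand:
$$
\sum_{d\geq 0}\chi\big(\Mbar_{1,1}(E,d),\cO^\vir\otimes \ev_1^*\cO_0\big)\,q^d
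=1+\sum_{d\geq 1}\Big(\sum_{k|d}k\Big)q^d=G_2(q)+\frac{25}{24}.
$$
This is a sum of quasi-modular forms of weights $2$ and $0$. The correction to $G_2$ comes from curves with automorphisms. In higher genus such curves affect the level as well as the weight.

Let $X$ be a smooth Deligne--Mumford stack with projective coarse space and inertia stack $IX$. Let $\Mbar_{g,n}(X,\beta)$ be the stack of twisted stable maps with sections of the marked gerbes \cite{AGV}. It carries evaluation maps $\ev_i$ to $IX$ and the cotangent lines $\mathbb{L}_i$ of the coarse curves; put $\psi_i=c_1(\mathbb{L}_i)$. For $\gamma_i\in H^*(IX;\C)$ and $\alpha_i\in K^0(IX)$, the cohomological and the K-theoretic invariants \cite{Le,TT} are
\begin{align*}
\langle\gamma_1\psi^{k_1},\dots,\gamma_n\psi^{k_n}\rangle_{g,\beta}&=\int_{[\Mbar_{g,n}(X,\beta)]^\vir}\prod_i\ev_i^*\gamma_i\,\psi_i^{k_i},\\
\langle\alpha_1\mathbb{L}^{k_1},\dots,\alpha_n\mathbb{L}^{k_n}\rangle^K_{g,\beta}&=\chi\Big(\Mbar_{g,n}(X,\beta),\ \cO^\vir\otimes\bigotimes_i\ev_i^*\alpha_i\otimes\mathbb{L}_i^{k_i}\Big).
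\end{align*}
The orbifolds of \cite{MR} are the quotients $[E/\mu_r]$ with $r=3,4,6$. We allow $r=1,2$ as well.

\begin{theorem}\label{t1}
Let $X=[E/\mu_r]$ and $2g-2+n>0$. Let $m$ be the least common multiple of the orders of the automorphisms of $n$-pointed stable curves of genus $g$. For all $\alpha_i$ and $k_i$, the series
$$
\sum_{d\geq 0}\langle\alpha_1\mathbb{L}^{k_1},\dots,\alpha_n\mathbb{L}^{k_n}\rangle^K_{g,d}\;q^d\in\Z[[q]],\qquad q=e^{2\pi i\tau/r},
$$
converges to a sum of quasi-modular forms for $\Gamma(r)\cap\Gamma_0(rm)$. They are holomorphic at all cusps, and their weights are at most $2g-2+2n$ (at most $2g$ if $n=0$).
\end{theorem}

We turn to higher dimension. Let $A=V/\Lambda$ be an abelian variety, $Y$ a smooth projective variety, and $G$ a finite group acting on both. The action on $A$ need not be faithful or fix the origin. Our target is
$$
X=[(A\times Y)/G].
$$
Write $T$ for $V$ with its complex structure $J$, so that $V_\C=T\oplus\overline T$, and put $\e(t)=e^{2\pi it}$. The K\"ahler parameters coming from $A$ form the tube domain
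$$
\fH=\{\tau\in{\rm NS}(A)^G\otimes\C\ :\ v=\im\tau\mbox{ is ample}\}.
$$
We view $\tau$ as a constant $2$-form, or as a map $V_\C\to V_\C^*$. A curve in $X$ is a $G$-cover $P$ with equivariant maps $f:P\to A$ and $P\to Y$. The second map has a class $\mathsf b\in H_2(Y/G;\QQ)$, which we fix. We sum over the class $\beta$ of the first, defined by $\langle\tau,\beta\rangle=|G|^{-1}\int_Pf^*\tau$.

Let $\Gamma_A$ be the group of automorphisms $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of $\Lambda^*\oplus\Lambda=H_1(\widehat A\times A;\Z)$ that commute with $G$ and with the complex structure, and preserve the natural quadratic form. This is the centralizer of $G$ in the group through which Fourier--Mukai transforms act on $\widehat A\times A$ (see \cite{GLO}). It acts on $\fH$ by $M\tau=(a\tau+b)(c\tau+d)^{-1}$. The automorphy factor $j=c\tau+d$ is a unit of $\cR_\C$, where $\cR={\rm End}(A)^G\otimes\R$.

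Let $\rho$ be an algebraic representation of $\cR_\C^\times$, and let $\Gamma\subset\Gamma_A$ have finite index. A vector-valued holomorphic function $f$ on $\fH$ is {\em quasi-modular of weight $\rho$ for $\Gamma$} if it is the constant term of a polynomial $\widehat f$ in $v^{-1}$, with holomorphic coefficients, such that
$$
\widehat f(M\tau)=\rho(j)\widehat f(\tau)\quad(M\in\Gamma),\qquad |\widehat f(\tau)|\leq C(|v|+|v^{-1}|)^C.
$$
We call $\widehat f$ the {\em completion} of $f$. On the upper half-plane this is the usual notion, with holomorphy at all cusps.

The cohomology of $IX$ is the $G$-invariant part of $\bigoplus_{h\in G}H^*(A^h)\otimes H^*(Y^h)$, and
$$
H^*(A^h)=\C[\pi_0(A^h)]\otimes{\textstyle\bigwedge^\bullet}(V_\C^h)^*.
$$
A unit $j\in\cR_\C$ acts on the exterior algebra by pull-back. For $\gamma$ in the sector of $h$ we put $j\cdot\gamma=\det(j|T/T^h)\,j^*\gamma$. Our main result is the following.

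\begin{theorem}\label{t2}
Let $X=[(A\times Y)/G]$, and assume that $2g-2+n>0$ or $\mathsf b\neq0$.
\begin{enumerate}
\item[(a)] Every K-theoretic series
$$
\sum_\beta\langle\alpha_1\mathbb{L}^{k_1},\dots,\alpha_n\mathbb{L}^{k_n}\rangle^K_{g,(\beta,\mathsf b)}\ \e(\langle\tau,\beta\rangle)
$$
converges on $\fH$ to a component of a quasi-modular form for a finite index subgroup of $\Gamma_A$.
\item[(b)] The cohomological series
$$
C_g(\tau;\gamma_1,\dots,\gamma_n)=\sum_\beta\langle\gamma_1\psi^{k_1},\dots,\gamma_n\psi^{k_n}\rangle_{g,(\beta,\mathsf b)}\ \e(\langle\tau,\beta\rangle)
$$
converge on $\fH$. They are quasi-modular for a finite index subgroup $\Gamma$ that depends only on $A$ and $G$, with the transformation law
$$
\widehat C_g(M\tau;\gamma_1,\dots,\gamma_n)=\det(j|T)^{2g-2}\,\widehat C_g(\tau;j\cdot\gamma_1,\dots,j\cdot\gamma_n).
$$
\end{enumerate}
\end{theorem}

The theorem of Milanov--Ruan is part (b) with $A=E$ and $Y$ a point. For the Calabi--Yau orbifold $[E^3/\mu_3]$ we obtain Hermitian quasi-modular forms in nine variables. The Jacobian of $y^2=x^5+1$ modulo $\mu_5$ gives Hilbert quasi-modular forms for $\QQ(\sqrt5)$. Taking $A=E$ and $Y$ a K3 surface covers the Borcea--Voisin orbifolds.

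In the presence of a principal polarization we can go beyond a subgroup of finite index. Suppose that $G$ fixes the origin and preserves a principal polarization, which we use to identify $V^*$ with $V$. The group $D_h=\pi_0(A^h)$ then has a linking form $\lk$ (see Section \ref{sec:lattice}). For a function $\phi$ on $D_h$ put
$$
(\F\phi)(d)=\e\Big(\frac{\age(h)-\age(h^{-1})}{4}\Big)\,|D_h|^{-1/2}\sum_{d'\in D_h}\e(-\lk(d,d'))\,\phi(d').
$$

\begin{theorem}\label{t3}
Under these assumptions, the series of $X=[A/G]$ satisfy
$$
\widehat C_g(-\tau^{-1};\gamma_1,\dots,\gamma_n)=\det(\tau|T)^{2g-2}\,\widehat C_g(\tau;\tau\cdot\F\gamma_1,\dots,\tau\cdot\F\gamma_n).
$$
Let $X=[E^k/\mu_r]$, with $r=3,4,6$ and $\mu_r$ acting by scalars. Then every element $M$ of the full Hermitian modular group $\Gamma_A=U(k,k;\Z[\mu_r])$ acts by
$$
\widehat C_g(M\tau;\gamma_1,\dots,\gamma_n)=\big(c_M\det(j|T)\big)^{2g-2}\,\widehat C_g(\tau;j\cdot\F_M\gamma_1,\dots,j\cdot\F_M\gamma_n).
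$$
The root of unity $c_M$ and the operators $\F_M$ on the spaces $\C[D_h]$ depend only on $M$.
\end{theorem}

We do not treat the K\"ahler parameters of $Y$, we do not derive a holomorphic anomaly equation, and we prove nothing in Chow groups.

\subsection{Relation to earlier work}
The proof in \cite{MR} combines Saito--Givental theory with the mirror theorem of Krawitz--Shen \cite{KS}. Milanov--Ruan--Shen \cite{MRS} lifted the result to classes in $H^*(\Mbar_{g,n})$. Shen--Zhou \cite{SZ} treated all four orbifold lines, with the groups $\Gamma(r)$, and Oberdieck--Pixton \cite{ObP} proved the cycle-valued statement for $E$. Iritani--Milanov--Ruan--Shen \cite{IMRS} extended the mirror approach to quotients of Fermat hypersurfaces. For families of abelian varieties, Oberdieck \cite{Ob} has conjectured quasi-modularity, including a version with Siegel forms. None of these works concerns K-theory. In physics, the duality group of $[E^3/\mu_3]$ was described by Ferrara--Fr\`e--Soriani \cite{FFS}, and the action of duality on twist fields by a finite Fourier transform goes back to Lauer--Mas--Nilles \cite{LMN}.

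Our proof uses neither mirror symmetry nor semisimplicity. Over the locus of smooth curves, the generating series is represented by a theta form of Kudla--Millson type \cite{KM}. The use of such forms for maps involving elliptic curves is due to Greer--Lian \cite{GL}. Garc\'ia--Greer--Iribar L\'opez \cite{GGI} used them to prove modularity of the $d$-elliptic loci on the open space $\mathcal M_g$. Their relation with the Thom form of Mathai--Quillen \cite{MQ} was explained by Garc\'ia \cite{Ga} and Branchereau \cite{Br}.

The main work here takes place at the nodal curves. We use partial Poisson summation, as in \cite{Bo,EGT}, and show that the dependence on $v^{-1}$ is given by the exponential of a nilpotent cohomology class (Lemma \ref{nilpotent}). This applies to an arbitrary finite group acting on an arbitrary family of nodal curves. That generality is what K-theory requires. As in Givental--Tonita \cite{GT}, the Kawasaki formula expresses an Euler characteristic through curves with an extra automorphism, and we adjoin this automorphism to $G$.

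\section{Equivariant maps in families}

\subsection{The general statement}
Fix $A$, $G$ and a positive integer $\nu$. In the applications $\nu=|G|$, but we keep $\nu$ unchanged when we enlarge $G$.

A {\em $G$-curve} over a Deligne--Mumford stack $S$ consists of a flat projective family $\pi:P\to S$ of nodal curves, an action of $G$ on $P$ over $S$, and a $G$-stable divisor $x\subset P$ which is finite \'etale over $S$ and misses the nodes. The fibers may be disconnected, and the action need not be faithful.

Let $\cH_\beta\to S$ be the space of equivariant maps $f:P_z\to A$ with $\nu^{-1}\int f^*\tau=\langle\tau,\beta\rangle$. It is projective over $S$, because $A$ contains no rational curves. Let $\cZ\to S$ be the space of equivariant maps $x_z\to A$. It is smooth and proper over $S$, and restriction to $x$ gives $\ev:\cH_\beta\to\cZ$. The complexes
$$
R\pi_*(\cO\otimes T)^G\qquad\mbox{and}\qquad R\pi_*(\cO(-x)\otimes T)^G
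$$
define compatible perfect obstruction theories for $\cH_\beta$ over $S$ and over $\cZ$. The associated virtual pull-backs are functorial and commute with proper push-forward, both for cycles \cite{Ma} and for coherent sheaves \cite{Qu}.

Suppose now that $S$ is a smooth connected projective variety and that $x$ is a union of sections. Then $\cZ=S\times A_x$, where $A_x={\rm Map}_G(x,A)$. Each component of $A_x$ is a torus with tangent space $U={\rm Map}_G(x,V)$. We represent classes $\gamma\in H^*(A_x)$ by constant forms, so that $j^*\gamma$ is defined. Put
\begin{equation}\label{weight}
w(j)=\det\big(j\,|\,H^1(P_z,\cO\otimes V_\C)^G\big)\ \det\big(j\,|\,H^0(P_z,\cO\otimes V_\C)^G\big)^{-1}.
\end{equation}
This character of $\cR_\C^\times$ does not depend on $z\in S$.

\begin{theorem}\label{core}
There is a finite index subgroup $\Gamma\subset\Gamma_A$, depending only on $A$, $G$ and $\nu$, with the following property. For every such $G$-curve and every $\eta\in H^*(S)$, the series
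$$
C(\tau;\gamma)=\sum_\beta\e(\langle\tau,\beta\rangle)\int_{[\cH_\beta]^\vir}\eta\ \ev^*\gamma
$$
converges on $\fH$ and is quasi-modular for $\Gamma$, with
$\widehat C(M\tau;\gamma)=w(j)\,\widehat C(\tau;j^*\gamma)$.
\end{theorem}

The proof ends in Section \ref{sec:subgroup}. Call the $G$-curve {\em good} if $P$ is smooth over the complement $S^\circ$ of a simple normal crossings divisor, and $x$ meets every connected component of every fiber.

\begin{lemma}\label{reduction}
It suffices to prove Theorem \ref{core} for good $G$-curves.
\end{lemma}
\proof
A generically finite surjective base change multiplies $C$ by its degree, so we may make such base changes freely.

After one of them, the nodes of the generic fiber form a $G$-set $\mathsf n$ of sections, and their branches form a $G$-set $\widetilde{\mathsf n}$ of sections of the partial normalization $\widetilde P$. Let $\Delta$ be the submanifold ${\rm Map}_G(\mathsf n,A)$ of ${\rm Map}_G(\widetilde{\mathsf n},A)$. The normalization sequence gives the usual splitting formula $C_P(\tau;\gamma)=C_{\widetilde P}(\tau;\gamma\otimes[\Delta])$. It also gives
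$$
w_P(j)/w_{\widetilde P}(j)=\det\big(j\,|\,(V_\C^{\widetilde{\mathsf n}}/V_\C^{\mathsf n})^G\big).
$$
This is the factor by which $j^*$ multiplies $[\Delta]$. So we may assume that the generic fiber is smooth.

After a further base change, enlarge $x$ on the generic fiber to a $G$-stable set of rational points meeting every component. The space of stable maps to the fibers of $P$ is proper over $S$. Hence, after another base change, the pointed generic fiber extends to a $G$-curve $P'$, with an equivariant map $P'\to P$ that contracts only trees of rational curves. Replacing $P$ by $P'$ changes neither $\cH_\beta$, nor its obstruction theory over $S$, nor $w$. Finally, we resolve the discriminant.
\qed

\subsection{The space of maps as a zero locus}
From now on the $G$-curve is good. Then $\E=R^1\pi_*(\cO(-x)\otimes T)^G$ is a vector bundle on $S$. Put $\widetilde L_z=H^1(P_z,x;V)^G$. The inclusion of the constants in $\cO$ induces a $J$-linear map
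$$
\widetilde L_z\to\E_z,\qquad\xi\mapsto s_\xi.
$$
Let $\delta:U\to\widetilde L_z$ be the connecting map. Its kernel is $U_0=H^0(P_z;V)^G$.

Let $\N$ be the set of triples $(z,y,\xi)$, with $z\in S$, $y\in A_x$ and $\xi\in\widetilde L_z$, such that
$$
\xi(c)\equiv y(\partial c)\pmod\Lambda\qquad\mbox{for all }c\in H_1(P_z,x;\Z).
$$
The specialization map from $\widetilde L_z$ to a nearby $\widetilde L_{z'}$ is injective. Therefore the sets $\{(z',y+y',\xi+\delta y')\}$, with $z'$ near $z$ and $y'\in U$ small, are the charts of a Hausdorff complex manifold, \'etale over $S\times A_x$. The cup product assigns a class $\beta$ to each $\xi$, so $\N=\bigsqcup\N_\beta$. The vectors $s_\xi$ form a holomorphic section $s$ of the pull-back of $\E$ to $\N$.

\begin{lemma}\label{zero}
The space $\cH_\beta$ is the zero scheme of $s$ in $\N_\beta$. The homology class of $[\cH_\beta]^\vir$ is the localized Euler class of $(\E,s)$.
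\end{lemma}
\proof
Work locally over an analytic space mapping to $S\times A_x$, and lift $y$ to a map $\widetilde y:x\to T$. An extension $f:P\to A=T/\Lambda$ of $y$ consists of two things. The first is a $\Lambda$-torsor trivialized along $x$, that is, a class $\xi_0\in H^1(P,x;\Lambda)$. The second is a trivialization of the induced $\cO\otimes T$-torsor which equals $\widetilde y$ along $x$.

Such a trivialization exists exactly when $\xi=\xi_0+\delta\widetilde y$ maps to zero in $R^1\pi_*\cO(-x)\otimes T$. It is unique, since $\pi_*\cO(-x)=0$. By uniqueness, $f$ is equivariant exactly when $\xi$ is invariant. This proves the first claim.

It follows that $\ev$ is unramified, and that its normal cone is the normal cone of $\cH_\beta$ in $\N_\beta$. Both classes in the second claim are obtained by embedding this cone in $\E$ and intersecting with the zero section. The result is a component of the product of $c(\E)$ with the Segre class of the cone \cite[Example 4.1.8]{Fu}, so it does not depend on the embedding.
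\qed

\subsection{Periods}\label{sec:periods}
On $S^\circ$ we have the local system of lattices $L=H^1(P_z;\Lambda)^G$, and $L_\R=\widetilde L/\delta U$. We identify $L_\R^*$ with $H^1(P_z;V^*)^G$ by $\nu^{-1}$ times the cup product. Then $\tau$ defines a symmetric map $L_\C\to L_\C^*$. Writing $\tau[\la]$ for its quadratic form, we have
$$
\tfrac12\,\tau[\la]=\langle\tau,\beta(\la)\rangle.
$$

Each $\la\in L_\R$ is the sum of a holomorphic $T$-valued form $\la^+$ and an anti-holomorphic one $\la^-$. The splitting $L_\R=L^+\oplus L^-$ is stable under $\cR$ and orthogonal for every $\tau$. For ample $v$, the Hodge norm is
$$
\|\la\|_v^2=v[\la^+]-v[\la^-]=v[\la]+2\|\la^-\|_v^2.
$$
The map $s$ induces a surjection $L_\R\to\E_0:=\E/s(\delta U)$ with kernel $L^+$.

Take a small polydisc in $S$ on which the boundary is $\prod z_k=0$, and write $\log z_k=-\ell_k+i\theta_k$. A node $o$ of the central fiber has smoothing parameter $\prod z_k^{a_{ok}}$, up to a unit. Let $c_o$ be its vanishing cycle and $c_o^\vee\in H^1(P_z,x;\Z)$ the dual class. By the Picard--Lefschetz formula, the monodromy of $\widetilde L$ around $z_k=0$ is $1+N_k$, where
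$$
N_k\xi=\pm\sum_oa_{ok}\,\xi(c_o)\,c_o^\vee.
$$
In particular $N_kN_l=0$, and $N_k$ kills $\delta U$. If $N_k\xi\in\delta U$, then pairing with $\xi$ gives $\sum_oa_{ok}|\xi(c_o)|^2=0$, so $N_k\xi=0$. Hence $\widetilde W_k=N_k\widetilde L$ projects isomorphically onto $W_k=N_kL_\R$.

We use two classical facts about the periods of logarithmic differentials. First, for a flat multi-valued section $\xi$,
\begin{equation}\label{orbit}
s_\xi=s_\xi^0+\sum_k\frac{\theta_k+i\ell_k}{2\pi}\,s_{N_k\xi},
\end{equation}
with $s_\xi^0$ holomorphic on the polydisc. Second, $s$ is injective on $\delta U+\sum_k\widetilde W_k$ at every point of the polydisc. This is dual to the existence of logarithmic differentials with prescribed residues on the components of the central fiber.

\section{Theta forms}

\subsection{Thom forms}
We recall the construction of \cite{MQ} in a form that needs no connection. Regard $\E$ as an oriented real bundle. To a local frame $\{e_a\}$ attach odd variables $\chi_a$ and even variables $p_a$. Let $\A$ be the algebra of polynomials in these variables whose coefficients are smooth differential forms. It has the differential $Q=d+\sum p_a\,\partial/\partial\chi_a$. For a section $s=\sum s_ae_a$ put
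$$
\chi(s)=\sum s_a\chi_a,\qquad B(s)=Q\chi(s)=\sum(s_ap_a+ds_a\,\chi_a).
$$
The variables of another frame are $\chi(e_a')$ and $B(e_a')$. In this way $\A$ is a sheaf of differential algebras on $S$. The {\em body} of an element is the function on $\E^*$ obtained by setting the $\chi_a$ and all forms of positive degree equal to zero.

We also use expressions $F$ which are Schwartz functions of $p$. For these, $\oint F$ denotes the coefficient of $\prod\chi_a$, integrated over $p$. A change of oriented frame acts by the same matrix on $\chi$ and on $p$, and shifts $p$ by a nilpotent element. So $\oint F$ is a well-defined differential form, and $\oint QF=d\oint F$.

Glue the local elements $\sum\chi_ap_a$ by a partition of unity to a global section $\Psi$. The body of $Q\Psi$ is positive definite. On $\N$ consider
$$
\Upsilon_t=\oint\e(B(s))\,e^{-tQ\Psi},\qquad t>0.
$$
This is the pull-back by $t^{-1/2}s$ of a closed form on the total space of $\E$ with Gaussian decay along the fibers. The fiber integral of that form is a universal constant, and we normalize $\oint$ so that it equals $1$. Thus $\Upsilon_t$ is the pull-back of a Thom form.

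\subsection{The forms $\vartheta$}
Let $\overline\A$ be the quotient of $\A$ by the ideal generated by the $B(s_{\delta y})$, $y\in U$. We work in frames that begin with a fixed basis of $s(\delta U)$, so the quotient sets the corresponding $p_a$ equal to zero. On $\overline\A$, the symbol $\oint$ means the coefficient of the product of all the $\chi_a$, integrated over the remaining variables $p\in\E_0^*$. It has the same two properties as before.

For a flat section $\xi$ over $S^\circ$, the element $B(s_\xi)\in\overline\A$ depends only on the image $\la\in L_\R$ of $\xi$. We denote it by $B(\la)$, so that $B$ is a closed section of $L_\R^*\otimes\overline\A$. The inverses $u=v^{-1}$ of the ample classes form an open convex cone $\cU^+$ in the space $\cU={\rm NS}(\widehat A)^G\otimes\R$. Each $u\in\cU$ defines a quadratic form on $L_\R^*$, and we put
$$
\omega_u=\frac\pi2\,u[B].
$$
This is a closed section of $\overline\A$ over $S^\circ$, linear in $u$. For $u\in\cU^+$ its body is negative definite on $\E_0^*=(L^-)^*$.

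By linearity we may assume that $\gamma$ is supported on one component of $A_x$. For $z\in S^\circ$, let $\N_z$ be the part of $\N$ lying over $z$ and over this component. Each connected component of $\N_z$ has the form
\begin{equation}\label{component}
\{(z,\,y_0+y,\,\xi_0+\delta y):y\in U\}\cong U/(\mbox{a lattice in }U_0),
\end{equation}
and has a well-defined image $\la\in L$. Let $\Phi(\la)$ be the number of components with image $\la$. It is finite, because $\delta$ maps the lattice of $U$ onto a subgroup of finite index in the lattice of $\delta U$. The function $\Phi$ is monodromy invariant. It is periodic under $|G|L$, because any element of $L$ can be lifted to $H^1(P_z,x;\Lambda)$ and then summed over $G$.

For a section $\alpha$ of $\overline\A$ over $S^\circ$ define
\begin{equation}\label{vartheta}
\vartheta_\beta^{t,u}(\alpha)=\sum_{\la\in L,\ \beta(\la)=\beta}\Phi(\la)\oint\alpha\ \e(B(\la))\,\exp(\omega_u-tQ\Psi).
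\end{equation}
Here either $t\geq0$ and $u\in\cU^+$, or $t>0$ and $u=0$. The terms decay like a Gaussian in $\la^-$, and $v[\la]$ is fixed. So the sum converges locally uniformly on $S^\circ$ with all its derivatives, and $d\vartheta(\alpha)=\vartheta(Q\alpha)$.

The insertion $\gamma$ enters through an element $\kappa_\gamma$. Choose a basis $\{b_a\}$ of $U$ with coordinates $y_a$, and let $dy$ be the corresponding volume form. Define $\kappa_\gamma$ by
\begin{equation}\label{kappa}
\gamma\wedge\e\Big(\sum dy_a\,\chi(s_{\delta b_a})\Big)=c\,dy\ \kappa_\gamma+(\mbox{terms of lower degree in the }dy_a),
\end{equation}
where $c$ is a constant. Then $\kappa_\gamma$ is smooth on $S$, and $Q\kappa_\gamma=0$ in $\overline\A$. On the component \eqref{component} we have
$$
B(s)=B(s_{\xi_0})+\sum y_aB(s_{\delta b_a})+\sum dy_a\,\chi(s_{\delta b_a}).
$$
By Fourier inversion, integration over $y$ sets each $B(s_{\delta b_a})$ equal to zero. We can therefore choose $c\neq0$, independently of $\gamma$ and of the component of $A_x$, so that on $S^\circ$
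\begin{equation}\label{fiber}
\int_{\N_\beta/S}\gamma\wedge\Upsilon_t=\vartheta_\beta^{t,0}(\kappa_\gamma).
\end{equation}

\subsection{Admissible singularities}
A section of $\overline\A$ over $S^\circ$ is {\em admissible} if, near each point of $S$, it is a polynomial in smooth sections and in the elements
$$
\ell_k\,B(w),\qquad d\ell_k\,B(w),\qquad d\theta_k\,B(w)\qquad(w\in W_k).
$$
The definition does not depend on the coordinates. Admissible sections form an algebra which is stable under $Q$.

\begin{lemma}\label{nilpotent}
Each $\omega_u$ is admissible. There is an integer $N$ such that, for every $u\in\cU$, we have $\omega_u^N=Q\alpha$ with $\alpha$ admissible.
\end{lemma}
\proof
Work in a polydisc. For $w\in W_k$, with lift $\widetilde w\in\widetilde W_k$, put
$$
B_k(w)=\frac1{2\pi}\,Q\big(\theta_k\,\chi(s_{\widetilde w})+\ell_k\,\chi(s_{J\widetilde w})\big).
$$
Formula \eqref{orbit} gives $B(\la)=B^0(\la)+\sum_kB_k(N_k\la)$, where $B^0(\la)=Q\chi(s^0_\xi)$ for a lift $\xi$ of $\la$.

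Regard $u$ as a symmetric tensor in $L_\R\otimes L_\R$. It is monodromy invariant, so
$$
u_k:=(1\otimes N_k)u=-(N_k\otimes1)u.
$$
Thus $u_k=\sum w'\otimes w''$ is a skew tensor in $W_k\otimes W_k$, and $(N_k\otimes N_l)u=0$. Since $B^0=B$ on $W_k$, we obtain
$$
u[B]=u[B^0]+2\sum_k\sum B(w')\,B_k(w'').
$$
The terms $\theta_kB(w')B(w'')$ cancel, because $u_k$ is skew. What remains is
\begin{align*}
u[B]=u[B^0]&+\frac1\pi\,Q\sum_k\sum\ell_k\,B(w')\,\chi(s_{J\widetilde w''})\\
&+\frac1\pi\sum_k\sum d\theta_k\,B(w')\,\chi(s_{\widetilde w''}).
\end{align*}
Hence $\omega_u$ is admissible. The first line is $Q$ of an admissible element. The $l$-th power of the second line vanishes for $l=\dim S+1$. So on the polydisc $\omega_u^l$ is $Q$ of an admissible element.

Cover $S$ by finitely many such polydiscs, with $\omega_u^l=Q\alpha_i$ on the $i$-th one. Choose smooth functions $\rho_i$ supported in them, such that the interiors of the sets $\{\rho_i=1\}$ still cover $S$. Then
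$$
\prod_i\big(\omega_u^l-Q(\rho_i\alpha_i)\big)=0,
$$
since near every point one of the factors vanishes. Expanding the product proves the lemma.
\qed

\medskip

The analytic input is the next proposition, which is proved in Appendix \ref{app}.

\begin{proposition}\label{estimates}
Let $\alpha$ be admissible, and let $\eta$ be a closed smooth form on $S$.
\begin{enumerate}
\item[(a)] For $(t,u)$ in a compact subset of $[0,\infty)\times\cU^+$, the forms $\vartheta_\beta^{t,u}(\alpha)$ are bounded by a fixed integrable function on $S$, and
$$
\int_S\eta\wedge\vartheta_\beta^{t,u}(Q\alpha)=0.
$$
If $\alpha$ is smooth, the same holds for $t>0$ and $u=0$.
\item[(b)] If $\alpha$ is smooth and $u\in\cU^+$, then $\vartheta_\beta^{1,\ep u}(\alpha)\to\vartheta_\beta^{1,0}(\alpha)$ in $L^1(S)$ as $\ep\to0$.
\item[(c)] There is a constant $C$ such that, for all ample $v$,
$$
\sum_\beta e^{-2\pi\langle v,\beta\rangle}\,\big\|\vartheta_\beta^{0,v^{-1}}(\alpha)\big\|_{L^1}\leq C(|v|+|v^{-1}|)^C.
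$$
\item[(d)] The function $|s|$ is proper on $\N_\beta$. The form $\eta\wedge\gamma\wedge\Upsilon_t$ is integrable on $\N_\beta$, and its $L^1$ norm on $\{|s|\geq1\}$ tends to zero with $t$.
\end{enumerate}
\end{proposition}

\section{The anti-holomorphic completion}\label{sec:completion}

Represent the class $\eta$ by a closed form, and put
$$
I_\beta(t,u)=\int_S\eta\wedge\vartheta_\beta^{t,u}(\kappa_\gamma).
$$

\begin{proposition}\label{polynomial}
The integral $I_\beta(t,u)$ is independent of $t$. On $\cU^+$ it is a polynomial $I_\beta(u)$ of degree less than $N$, with constant term $\int_{[\cH_\beta]^\vir}\eta\,\ev^*\gamma$.
\end{proposition}
\proof
By Proposition \ref{estimates}(a) we may differentiate under the integral sign. The derivative in $t$ replaces $\kappa_\gamma$ by $-\kappa_\gamma Q\Psi$. The $N$-th derivative in a direction $u'$ replaces it by $\kappa_\gamma\omega_{u'}^N$. The first element is $Q$ of a smooth one, and the second is $Q$ of an admissible one by Lemma \ref{nilpotent}. So both derivatives vanish.

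By Proposition \ref{estimates}(b), the constant term of the polynomial is $I_\beta(1,0)$. By \eqref{fiber} and Fubini's theorem,
$$
I_\beta(1,0)=I_\beta(t,0)=\int_{\N_\beta}\eta\wedge\gamma\wedge\Upsilon_t\qquad\mbox{for all }t>0.
$$
Let $t\to0$. By Proposition \ref{estimates}(d), we may insert a compactly supported cut-off function equal to $1$ on $\{|s|\leq1\}$. A Thom form with Gaussian decay differs from a compactly supported one by the differential of a rapidly decreasing form. By Stokes' theorem, the limit is therefore the pairing of $\eta\,\gamma$ with the localized Euler class. Lemma \ref{zero} completes the proof.
\qed

\medskip

We can now define the completion:
$$
\Theta(\tau;\gamma)=\sum_\beta\e(\langle\tau,\beta\rangle)\,\vartheta_\beta^{0,v^{-1}}(\kappa_\gamma),\qquad
\widehat C(\tau;\gamma)=\int_S\eta\wedge\Theta(\tau;\gamma).
$$
By Proposition \ref{estimates}(c), $\widehat C$ has the required growth and equals $\sum_\beta I_\beta(v^{-1})\,\e(\langle\tau,\beta\rangle)$.

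\begin{lemma}
The series $C(\tau;\gamma)$ converges on $\fH$. The function $\widehat C$ is a polynomial in $v^{-1}$ with holomorphic coefficients and constant term $C$.
\end{lemma}
\proof
Suppose that $\langle v,\beta\rangle<0$ for some ample $v$. By Proposition \ref{estimates}(c), $I_\beta((Rv)^{-1})$ decays exponentially as $R\to\infty$. It is a polynomial in $1/R$, so it vanishes. This holds for an open set of $v$, hence $I_\beta=0$. Thus only classes which are non-negative on the ample cone occur.

Given $v$, choose finitely many ample classes $v_i$ with $v-v_i$ ample, such that a polynomial of degree less than $N$ is determined by its values at the points $v_i^{-1}$. Each coefficient of $I_\beta$ is at most $C\sum_i|I_\beta(v_i^{-1})|$, with $C$ independent of $\beta$. Moreover, $\langle v',\beta\rangle\geq\langle v_i,\beta\rangle$ for $v'$ near $v$. Proposition \ref{estimates}(c), applied to the $v_i$, shows that the Fourier series of each coefficient converges absolutely and locally uniformly.
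\qed

\section{Modular transformations}

\subsection{Comparison with the Riemann theta function}
The transformation law already holds for the form $\Theta$ at each point $z\in S^\circ$. Fix such a point.

A class $\la\in L^+$ has a unique lift $\xi\in\widetilde L_z$ with $s_\xi(z)=0$. Extend $\xi$ to a flat section. At the point $z$ we have
$$
B(\la)=\chi(ds_\xi)=:\zeta(\la),
$$
where $ds_\xi$ is the intrinsic derivative at a zero. This element is nilpotent and does not involve $p$. The algebra $\cR$ acts compatibly on $\widetilde L$ and on $\E$, so $\zeta$ is $\cR$-linear. On the other hand, the restriction of $B$ to $L^-$ is the variable $p\in\E_0^*=(L^-)^*$ up to a nilpotent shift, which does not affect the integral. For $u=v^{-1}$ we have
$$
\int\e(p(\la^-))\,e^{\pi u[p]/2}\,dp={\rm const}\cdot\det(-v|L^-)^{1/2}\,e^{2\pi v[\la^-]}.
$$
Substituting this in \eqref{vartheta}, we get
\begin{equation}\label{pointwise}
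\Theta(\tau;\gamma)={\rm const}\cdot\det(-v|L^-)^{1/2}\,\big[\kappa_\gamma\,\widehat\theta_\Phi(\tau,\zeta)\big]_{\rm top}.
\end{equation}
The bracket is the coefficient of $\prod\chi_a$, and for $\zeta\in(L^+_\C)^*$
$$
\widehat\theta_\Phi(\tau,\zeta)=e^{\pi u[\zeta]/2}\sum_{\la\in L}\Phi(\la)\,\e\Big(\tfrac12\tau[\la^+]+\tfrac12\overline\tau[\la^-]+\zeta(\la^+)\Big).
$$
This is a combination of Riemann theta functions with rational characteristics, multiplied by the usual Gaussian factor. Their period matrix $\Omega(\tau)$ equals $\tau$ on $L^+$ and $\overline\tau$ on $L^-$.

An element $M\in\Gamma_A$ acts symplectically on $L_\QQ^*\oplus L_\QQ$, and $M\,\Omega(\tau)=\Omega(M\tau)$. The matrix $c\,\Omega(\tau)+d$ acts as $j$ on $L^+_\C$ and as $\overline j$ on $L^-_\C$. Put $j_\pm=\det(j|L_\C^\pm)$. For any periodic function $\Phi$, let $\Theta_\Phi$ be defined by \eqref{pointwise}.

\begin{lemma}\label{transfer}
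Suppose that $\widehat\theta_\Phi(M\tau,\zeta)=F\,\widehat\theta_{\Phi'}(\tau,\zeta\circ j)$ for all $\zeta\in(L^+_\C)^*$, with $F$ independent of $\zeta$. Then
$$
\Theta_\Phi(M\tau;\gamma)=F\,\frac{j_-}{|j_-|}\,\det(j|U_{0,\C})^{-1}\,\Theta_{\Phi'}(\tau;j^*\gamma).
$$
\end{lemma}
\proof
The determinant in \eqref{pointwise} is multiplied by $|j_-|^{-1}$. Let $j$ act on the variables $\chi$ through its action on $\E_z\otimes_\R\C$. Since $\zeta$ is $\cR$-linear, $\widehat\theta(\tau,\zeta\circ j)=j\big(\widehat\theta(\tau,\zeta)\big)$. Also
$$
[\kappa_\gamma\ j(\widehat\theta)]_{\rm top}=\det(j|\E_z\otimes_\R\C)\,[(j^{-1}\kappa_\gamma)\,\widehat\theta]_{\rm top}.
$$
The exponent in \eqref{kappa} is invariant under $j^*\otimes j^{-1}$, so $j^{-1}\kappa_\gamma=\det(j|U_\C)^{-1}\kappa_{j^*\gamma}$. Finally, $\E_z$ is an extension of $L^-$ by $U/U_0$. Multiplying these factors gives the formula.
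\qed

\subsection{The subgroup $\Gamma$}\label{sec:subgroup}
For a complex representation $K$ of the real algebra $\cR$, let $\overline K$ be the conjugate representation.

\begin{lemma}\label{conjugate}
There is a finite index subgroup of $\Gamma_A$ on which $\det(j|K)=\det(j|\overline K)$ for all $K$.
\end{lemma}
\proof
Identify $V^*$ with $V$ by an invariant polarization. The Rosati involution is positive, so it is the adjoint for some Hermitian metric on $K$. Then $M$ acts on $K\oplus K$ as an element of $U(l,l)$, where $l=\dim K$. For such a matrix one has the standard identity
$$
\det(c\tau+d)=\det(M)\,\det(\overline c\,\tau^t+\overline d).
$$
This says that $\det(j|K)=\det(M|K\oplus K)\det(j|\overline K)$.

The number $\det(M|K\oplus K)$ is an algebraic integer in a fixed number field. Its Galois conjugates are the determinants attached to other representations $K'$, so they all have absolute value $1$. By Kronecker's theorem it is a root of unity. We intersect the kernels of these characters over the finitely many simple $K$.
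\qed

\medskip

{\em Proof of Theorem \ref{core}.}
It remains to prove the transformation law. We use the theta transformation formula \cite[Chapter V]{Ig} in the following form. If $\Phi$ is periodic under $|G|L$, and $M$ is congruent to the identity modulo $8|G|^2$ on $L^*\oplus L$, then
$$
\widehat\theta_\Phi(M\tau,\zeta)=F(M,\tau)\,\widehat\theta_\Phi(\tau,\zeta\circ j),\qquad F^2=\det(c\,\Omega+d)=j_+\overline{j_-}.
$$
Here $F$ is an automorphy factor independent of $\Phi$.

Put $\widehat L=H^1(P_z;\Lambda^*)^G$. Poincar\'e duality and averaging over $G$ give
$$
\nu\widehat L\subset L^*\subset\nu|G|^{-1}\widehat L.
$$
So the congruence holds whenever $M\equiv1$ modulo $8\nu|G|^3$ on $\Lambda^*\oplus\Lambda$. Let $\Gamma_1$ consist of the matrices which satisfy this condition and lie in the subgroup of Lemma \ref{conjugate}.

For $M\in\Gamma_1$, the square of the factor in Lemma \ref{transfer} is $\det(j|L_\C)\det(j|U_{0,\C})^{-2}$. We have $L_\C=K\oplus\overline K$ with $K=H^1(P_z,\cO\otimes V_\C)^G$. By Lemma \ref{conjugate}, the factor is $\pm w(j)$. The sign is a ratio of two automorphy factors, so it is a character of $\Gamma_1$. It is trivial on the subgroup $\Gamma$ generated by the squares. This subgroup has finite index, because arithmetic groups are finitely generated, and it depends only on $A$, $G$ and $\nu$. Integrating over $S$ completes the proof.
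\qed

\subsection{The lattice of equivariant maps}\label{sec:lattice}
To obtain explicit groups we need to know $\Phi$ more precisely. Let a finite group $H$ act on a smooth curve $P_0$, freely outside an invariant finite set $x'\supset x$. Suppose that $H$ fixes the origin of $A$ and preserves a principal polarization.

Remove small discs around $x'$ and divide by $H$. The result is a surface $\Sigma$ with boundary, on which $\Lambda$ defines a self-dual local system. If $h_i$ are the boundary monodromies, put
$$
D={\rm Tors}\,H^1(\partial\Sigma;\Lambda)=\bigoplus_i\pi_0(A^{h_i}),\qquad
\Pi=\{\xi\in H^1(\Sigma;\Lambda):\xi|_{\partial\Sigma}\in D\}.
$$
An equivariant continuous map $P_0\to A$ gives a section of a torus bundle over $\Sigma$. The classes of such sections are exactly the elements of $\Pi$, since a boundary class is torsion exactly when it is represented by a constant section.

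An element of $\Pi$ has a real class $\la\in L_\R=H^1(P_0;V)^H$ and a boundary value $d\in D$. Let $\overline\Pi\subset L_\R\times D$ be the group of these pairs. Write $(\la,\la')$ for the Poincar\'e pairing on $\Sigma$. On $\Pi$ it is congruent modulo $\Z$ to the linking form $\lk(d,d')$ of the boundary; this fixes the sign of $\lk$.

\begin{lemma}\label{selfdual}
The lattice $\overline\Pi$ is its own annihilator for the pairing $(\la,\la')-\lk(d,d')\in\R/\Z$.
\end{lemma}
\proof
Let $(\la,d)$ annihilate $\overline\Pi$. Then $\la$ is integral on $H^1(\Sigma,\partial\Sigma;\Lambda)$. By Poincar\'e duality it is the real class of an element of $\Pi$. Subtracting this element, we may assume that $\la=0$.

Now $d$ is orthogonal to the image of $\Pi$ in $D$. This image is the kernel of $D\to{\rm Tors}\,H^2(\Sigma,\partial\Sigma;\Lambda)$. Under the linking pairings, the latter map is dual to the restriction ${\rm Tors}\,H^1(\Sigma;\Lambda)\to D$. So $d$ is the boundary value of a torsion class, and $(0,d)\in\overline\Pi$.
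\qed

\medskip

An equivariant continuous map determines a point $(y,\xi)$ of $\N$. Conversely, every point arises in this way: integrate an invariant closed $1$-form representing $\xi$. Hence $\Phi$ is supported on the projection of $\overline\Pi$ to $L_\R$, and it is periodic under
$$
L_0=\{\la:(\la,0)\in\overline\Pi\}.
$$
By Lemma \ref{selfdual}, the projection of $\overline\Pi$ is the dual lattice $L_0^\vee$.

\subsection{The level in dimension one}

\begin{proposition}\label{level}
Let $A=E$, $\nu=r$ and $G=\mu_r\times\langle\si\rangle$, where $\si$ acts trivially on $E$. Suppose that $\si^m$ acts on each irreducible component of the generic fiber of $P$ as some element of $\mu_r$. Then Theorem \ref{core} holds for this $G$-curve with $\Gamma=\Gamma(r)\cap\Gamma_0(rm)$.
\end{proposition}
\proof
The hypothesis survives the reductions of Lemma \ref{reduction}. At a point $z\in S^\circ$, the function $\widehat\theta_\Phi$ is a product over the $G$-orbits of components of $P_z$. Let $P_0$ be a component and $G_0$ its stabilizer. Let $K\subset G_0$ be the kernel of the action on $P_0$, and put $H=G_0/K$.

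If $K$ acts non-trivially on $V$, the orbit contributes nothing to $L$. Otherwise $K\subset\langle\si\rangle$, and the hypothesis gives $\si^m\in K$. So $m_0=[\langle\si\rangle:K]$ divides $m$. For $\tau$ in the upper half-plane, the class $\la$ of a map $f:P_0\to E$ satisfies
$$
\tfrac12\tau[\la]=\frac{[G:G_0]}{r}\,\tau\deg f=m_0\,\tau\,\frac{(\la,\la)}2,\qquad\frac{(\la,\la)}2=\frac{\deg f}{|H|}.
$$

The number $r\deg f/|H|$ is the degree of the induced map $P_0/H\to E/\mu_r$. Hence $r(\la,\la)/2\in\Z$ on $L_0^\vee$. If $\la\in L_0$, we can take $f$ to vanish near $x'$. Linearize $\cO_E(0)$ so that $\mu_r$ acts trivially on its fiber at the origin. Its pull-back by $f$ then descends to $P_0/H$, so $|H|$ divides $\deg f$. Thus $L_0$ is an even lattice whose level divides $r$.

Both indices $b^\pm$ of its signature are even. By \cite[Theorem 4.1]{Bo}, the functions $\widehat\theta$ of the cosets in $L_0^\vee/L_0$ transform with the factor $(c\tau+d)^{b^+/2}(c\overline\tau+d)^{b^-/2}$ in the Weil representation of $L_0$. This representation is trivial on $\Gamma(r)$.

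Our factor is a combination of these functions, evaluated at $m_0\tau$. For $M\in\Gamma(r)\cap\Gamma_0(rm)$, the matrix $\left(\begin{smallmatrix}a&m_0b\\c/m_0&d\end{smallmatrix}\right)$ lies in $\Gamma(r)$ and sends $m_0\tau$ to $m_0M\tau$. Lemma \ref{transfer} now gives exactly the factor $w(j)$.
\qed

\section{Gromov--Witten theory and quantum K-theory}

Take $\nu=|G|$, and put $\cS=\Mbar_{g,n}([Y/G],\mathsf b)$. A twisted stable map to $[Y/G]$ is an admissible $G$-cover $P\to C$ with an equivariant map to $Y$ (see \cite{JKK}). So $\cS$ carries a $G$-curve, in which $x$ is the reduced preimage of the markings.

A component of $P$ lying over a rational component of $C$ with at most two special points is rational. It is therefore contracted by every map to $A$. Hence a stable map to $X$ remains stable after projection to $[Y/G]$, and
$$
\Mbar_{g,n}(X,(\beta,\mathsf b))=\cH_\beta.
$$
The tangent bundle of $A\times Y$ splits, so the virtual class and the virtual structure sheaf of $\cH_\beta$ are the virtual pull-backs of those of $\cS$. The bundles $\mathbb L_i$ come from $\cS$, and the maps $\ev_i$ factor through $\cZ$.

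\subsection{Cohomological invariants}

{\em Proof of Theorem \ref{t2}(b).}
Pass to the finite \'etale cover of $\cS$ on which a point of $x$ is chosen over each marking, and fix the monodromies $h_i$ at these points. Then $A_x=\prod A^{h_i}$. The virtual class of this cover is a rational combination of push-forwards of smooth projective varieties. So $C_g$ is a linear combination of the series of Theorem \ref{core}, with $\eta$ the product of the $\psi$-classes and the insertions from $Y$.

It remains to compute \eqref{weight}. Let $V_{i,a}\subset V_\C$ be the eigenspace of $h_i$ with eigenvalue $\e(a)$. The Riemann--Roch formula for twisted curves \cite[Theorem 7.2.1]{AGV} gives the following identity in the rational Grothendieck group of $\cR_\C$-modules:
$$
-\chi(P,\cO\otimes V_\C)^G=(g-1)[V_\C]+\sum_i\sum_{0<a<1}a\,[V_{i,a}].
$$
Conjugation exchanges $V_{i,a}$ and $V_{i,1-a}$. Modulo the relations $[K]=[\overline K]$, the right side is therefore $(2g-2)[T]+\sum_i[T/T^{h_i}]$. The quotient of the integral Grothendieck group by these relations is torsion free. Lemma \ref{conjugate} now yields
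\begin{equation}\label{chevalley}
w(j)=\det(j|T)^{2g-2}\prod_i\det(j|T/T^{h_i}),
\end{equation}
which is the required law.
\qed

\medskip

For $X=[E/\mu_r]$, Proposition \ref{level} with $\si=1$ recovers the known group $\Gamma(r)$.

\subsection{The full modular group}

{\em Proof of Theorem \ref{t3}.}
When $Y$ is a point, $\cS$ is smooth and the generic cover is smooth. We may therefore apply Section \ref{sec:lattice} with $H=G$, $P_0=P_z$ and $x'=x$. The fiber of $\N$ over $z$ is a group, and its group of components maps onto $\overline\Pi$ with finite kernel. So an insertion $\phi\otimes\gamma$, with $\phi\in\C[D]$, corresponds to
$$
\Phi_\phi(\la)={\rm const}\sum_{d:\ (\la,d)\in\overline\Pi}\phi(d),
$$
where the constant is independent of $\phi$.

By Lemma \ref{selfdual}, $\overline\Pi$ has covolume one for the self-dual measure on $L_\R\times D$. Poisson summation over $\overline\Pi$ gives
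$$
\widehat\theta_{\Phi_\phi}(-\tau^{-1},\zeta)=\det(\tau/i\,|L^+_\C)^{1/2}\ \overline{\det(\tau/i\,|L^-_\C)^{1/2}}\ \widehat\theta_{\Phi_{\phi'}}(\tau,\zeta\circ\tau).
$$
Here $\phi'(d)=|D|^{-1/2}\sum_{d'}\e(-\lk(d,d'))\phi(d')$, and the square roots are positive for imaginary $\tau$. The factor in Lemma \ref{transfer} becomes $i^{\,l}\,w(\tau/i)$, where
$$
l=\dim_\R L^--\dim_\R U_0=-2\chi(P,\cO\otimes T)^G=(2g-2)\dim A+2\sum_i\age(h_i).
$$
The matrices of $\tau$ on $K$ and $\overline K$ are transposes of each other, so \eqref{chevalley} holds for $\tau/i$. The factor is thus
$$
\det(\tau|T)^{2g-2}\prod_ie^{\pi i\,\age(h_i)}\det(\tau/i\,|T/T^{h_i}).
$$
Since $\dim T/T^h=\age(h)+\age(h^{-1})$, this proves the first formula.

The group $U(k,k;\Z[\mu_r])$ is generated by the inversion, the translations, and the automorphisms of $E^k$ (see \cite{Kl}). The second formula is stable under composition, so it suffices to check it on the last two kinds of generators.

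For an automorphism of $E^k$ it holds by transport of structure, because all the determinants involved are roots of unity. Let $\tau_0\in{\rm NS}(E^k)$. A generator of $\mu_r$ has a fixed point on the variety of line bundles of class $\tau_0$, since its linear part has no eigenvalue $1$. Hence $\tau_0$ is the class of an equivariant line bundle. For any equivariant continuous map, $\langle\tau_0,\beta\rangle$ is congruent modulo $\Z$ to the sum of the ages of this bundle at the markings. So translation by $\tau_0$ acts by a diagonal operator on each $\C[D_h]$.
\qed

\subsection{K-theoretic invariants}
Write $G_0$ for the Grothendieck group of coherent sheaves.

\begin{lemma}\label{devissage}
Let $\cZ$ be a proper Deligne--Mumford stack. Then $G_0(\cZ)\otimes\QQ$ is spanned by classes $\varphi_*\rho$. Here $\varphi:S\times B\langle\si\rangle\to\cZ$ is a representable morphism, $S$ is a smooth projective variety, and $\rho$ is a character of the finite cyclic group $\langle\si\rangle$.
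\end{lemma}
\proof
By d\'evissage and Noetherian induction, we may assume that $\cZ$ is integral and work modulo sheaves supported on proper closed substacks. After a finite field extension, the generic gerbe of $\cZ$ becomes $BH$ for a finite group $H$. Pull-back followed by push-forward multiplies a class by the degree of the extension. So it suffices to consider representations of $H$.

By Artin's induction theorem, these are rational combinations of characters induced from cyclic subgroups $\langle\si\rangle$. Such a $\si$ gives a field-valued point of the proper stack $I\cZ$. After a further finite extension, this point extends to a morphism $S\to I\cZ$ from a smooth projective variety. That morphism is the required $\varphi$.
\qed

\begin{proposition}\label{ktheory}
For every $G$-curve over a proper Deligne--Mumford stack and every $F\in G_0(\cZ)$, the series
$$
\sum_\beta\chi(\cH_\beta,\ev^!F)\,\e(\langle\tau,\beta\rangle)
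$$
converges to a component of a quasi-modular form for a finite index subgroup of $\Gamma_A$.
\end{proposition}
\proof
By Lemma \ref{devissage}, we may take $F=\varphi_*\rho$. The morphism $\varphi$ provides a $G$-curve $(P,x)$ over $S$, an automorphism $\si$ of it which commutes with $G$, and a $\si$-invariant equivariant map $y:x\to A$.

Let $\cH_\beta^y$ be the projective scheme of equivariant maps extending $y$. Virtual pull-back commutes with $\varphi_*$. Hence the coefficient of our series is $\chi([\cH_\beta^y/\langle\si\rangle],\cO^\vir\otimes\rho)$. The virtual Kawasaki formula \cite{To}, combined with virtual Riemann--Roch \cite{FG}, expresses it as
\begin{equation}\label{kawasaki}
\frac1{|\langle\si\rangle|}\sum_{\si'\in\langle\si\rangle}\rho(\si')\int_{[(\cH_\beta^y)^{\si'}]^\vir}
\frac{{\rm td}(\mathcal T^{\rm fix})}{{\rm ch}\big({\rm tr}_{\si'}\,\Lambda_{-1}(\mathcal T^{\rm mov})^\vee\big)}.
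\end{equation}
Here $\mathcal T$ is the virtual tangent bundle, and each fixed locus carries the fixed part of the obstruction theory. The formula applies because $\cH_\beta^y$ embeds equivariantly in a projective space and the obstruction theory has a global equivariant resolution.

In our case
$$
\mathcal T=T_S+R\pi_*(\cO(-x)\otimes T)^G
$$
is pulled back from $S$. So the integrand in \eqref{kawasaki} is a class on $S$ that does not depend on $\beta$.

Put $G'=G\times\langle\si'\rangle$, with the second factor acting trivially on $A$. This changes neither $\fH$ nor $\Gamma_A$. The fixed locus is the space of $G'$-equivariant maps extending $y$, and the fixed part of the obstruction theory is the obstruction theory of that space. After a finite \'etale base change, $x$ is a union of sections. The condition $f|_x=y$ is then imposed by the class of the graph of $y$ in $S\times{\rm Map}_{G'}(x,A)$. By the K\"unneth decomposition of this class, our series is a finite linear combination of the series of Theorem \ref{core} for the groups $G'$.
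\qed

\medskip

{\em Proof of Theorems \ref{t2}(a) and \ref{t1}.}
Apply Proposition \ref{ktheory} to the $G$-curve over $\cS$. For $F$ take the pull-back of $\cO_\cS^\vir$ to $\cZ$, multiplied by the insertions. This proves Theorem \ref{t2}(a).

Now let $X=[E/\mu_r]$. Then $\e(\langle\tau,\beta\rangle)=q^d$, where $d$ is the degree over the coarse space of $X$. Each $\si'$ in \eqref{kawasaki} induces an automorphism of the $n$-pointed stable curve $P/\mu_r$, whose $m$-th power is trivial. So Proposition \ref{level} applies and gives the level.

For homogeneous $\gamma$, the weight of a series attached to $G'$ is $\deg\gamma-\chi(P,\cO\otimes V_\C)^{G'}$. We have $\deg\gamma\leq\dim H^0(x,V_\C)^{G'}$. The weight is therefore at most
$$
-\chi(P,\cO(-x)\otimes V_\C)^{G'}\ \leq\ \dim H^1(P,\cO(-x)\otimes V_\C)^{\mu_r}.
$$
By Riemann--Roch, the right side is at most $2g-2+2n$ if $n>0$, and at most $2g$ if $n=0$.
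\qed

\begin{remark}{\rm
The proofs allow any additional insertion pulled back from $\cS$, in particular from $\Mbar_{g,n}$. Proposition \ref{ktheory} also applies over $[\cS/S_n]$. Hence Theorem \ref{t2}(a) holds for permutation-equivariant invariants as well.}
\end{remark}

\begin{remark}{\rm
In contrast with Theorem \ref{t2}(b), the subgroup in Proposition \ref{ktheory} cannot be chosen independently of the genus, even for $[E/\mu_r]$ with $r=3,4,6$.

Let $l>3$ be prime. Take a cyclic cover $C\to E/\mu_r$ of degree $l$ branched exactly over the three orbifold points, and mark the ramification points. Let $P$ be the normalization of $C\times_{E/\mu_r}E$, let $\si$ generate the deck group of $P\to E$, and take $y=0$. This defines $\varphi:B\langle\si\rangle\to\cZ$. A suitable complex combination of the classes $\varphi_*\rho$ isolates the term $\si'=\si$ of \eqref{kawasaki}.

The fixed part of the obstruction space is the tangent space to the moduli of three-pointed rational curves, so it vanishes. The fixed maps are the endomorphisms of $E$ that kill all points with non-trivial stabilizer. They form a non-zero ideal $\mathfrak a$, independent of $l$. The series is thus a non-zero multiple of $\sum_{\la\in\mathfrak a}q^{l|\la|^2}$. These forms of weight one are linearly independent as $l$ varies, so they cannot all belong to one subgroup of finite index.}
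\end{remark}

\appendix
\section{Estimates at the boundary}\label{app}

We prove Proposition \ref{estimates}. It suffices to work in a small polydisc as in Section \ref{sec:periods}, on a sector where the $\theta_k$ are bounded. We write $|\cdot|$ for a smooth norm on $\E$ and for a fixed norm on flat sections, and $\|\cdot\|$ for the Hodge norm of a fixed polarization. The letters $c$ and $C$ denote positive constants. For a set $I$ of boundary indices, put
$$
W_I=\sum_{k\in I}W_k,\qquad\widetilde W_I=\delta U+\sum_{k\in I}\widetilde W_k,\qquad\ell_I=1+\sum_{k\notin I}\ell_k.
$$

\subsection{Hodge norms}

\begin{lemma}
For $p\in\E_0^*$ and $\la\in L_\R$,
\begin{gather}
\|p\|^2\asymp|p|^2+\sum_k\ell_k\,\big|p|_{W_k}\big|^2,\label{norm1}\\
\min_{w\in W_I}\|\la+w\|^2\geq c\Big(\sum_k\ell_k|N_k\la|^2+\ell_I^{-1}\,|\la\bmod W_I|^2\Big).\label{norm2}
\end{gather}
\end{lemma}
\proof
Choose a symplectic basis of $H_1(P_z;\QQ)$ such that the vanishing cycles lie in the span of the $a$-cycles. The period matrix of $P_z$ is a holomorphic matrix plus $\sum_k(2\pi i)^{-1}\log z_k\,R_k$, where $R_k=\sum_oa_{ok}\,c_o\otimes c_o\geq0$. Its real part $R'$ is bounded on the sector.

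Its imaginary part $R''$ is the Gram matrix of the normalized differentials. On $\bigcap\ker R_k$, this matrix tends to the Gram matrix of the normalization of the central fiber, which is positive definite. Hence $R''\asymp1+\sum\ell_kR_k$, and \eqref{norm1} follows.

If $\la$ has $a$-periods $\la_a$ and $b$-periods $\la_b$, then
$$
\|\la\|^2\asymp R''[\la_a]+(R'')^{-1}[\la_b-R'\la_a].
$$
The first term is at least $c(|\la_a|^2+\sum\ell_k|N_k\la|^2)$. Adding $w\in W_I$ changes only $\la_b$, by a vector in $\sum_{k\in I}{\rm im}\,R_k$. On the annihilator of this space we have $R''\leq C\ell_I$. So the minimum of the second term is at least $c\,\ell_I^{-1}$ times the squared distance from $\la_b-R'\la_a$ to that space. Since $R'$ is bounded, \eqref{norm2} follows.
\qed

\subsection{Partial Poisson summation}
Split the sum \eqref{vartheta} according to the set $I=\{k:N_k\la=0\}$. Translation by the lattice $W_I\cap|G|L$ preserves $I$ and $\Phi$. It also preserves $\beta$, because $W_k$ is orthogonal to $\ker N_k$.

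Choose a frame of $\E$ that begins with the sections $s_\xi$ for a basis $\{\xi\}$ of $\widetilde W_I$. Then $B(w)=p(w)$ for $w\in W_I$. Poisson summation over $W_I\cap|G|L$ turns our sum into a sum of terms
\begin{equation}\label{term}
{\rm const}\cdot\Phi(\la)\oint_{p|_{W_I}=m}\alpha\ \e(B(\la))\,\exp(\omega_u-tQ\Psi).
\end{equation}
Here $m$ runs over the dual lattice in $W_I^*$, and $\la$ runs over coset representatives with $|\la|\leq C(1+|\la\bmod W_I|)$.

Call an index $k$ {\em active} if $k\notin I$ or $m|_{W_k}\neq0$. If $k$ is not active, then $\ell_k$, $d\ell_k$ and $d\theta_k$ do not occur in \eqref{term}. Indeed, they do not occur in $B(\la)$, by \eqref{orbit}. In the admissible elements $\alpha$ and $\omega_u$ they come with a factor $B(w)=m(w)=0$. We measure \eqref{term} in the coframe that uses $d\ell_k,d\theta_k$ for the active $k$, and smooth forms in all other directions.

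Let $-H$ be the body of $\omega_u-tQ\Psi$. It satisfies $c|p|^2\leq H(p)\leq C\|p\|^2$. The integrand of \eqref{term} is $\e(p(s_\la))e^{-H(p)}$ times a polynomial of bounded degree, with bounded coefficients, in $p$, $\la$ and the active $\ell_k$.

Write $p=p_m+p'$, where $p_m$ minimizes $H$ on the affine space of integration and $p'$ annihilates $W_I$. Then $H(p)=H(p_m)+H(p')$. Performing the Gaussian integral over $p'$, we bound \eqref{term} by
\begin{equation}\label{bound}
C\Big(1+|\la|+\sum_{k\ {\rm active}}\ell_k\Big)^C\exp\Big(-\tfrac12H(p_m)-\pi^2\min_{w\in W_I}H^{-1}(s_{\la+w})\Big).
\end{equation}
Here $H^{-1}$ is the dual form on $\E_0$, and half of $H(p_m)$ has absorbed the powers of $p_m$.

For fixed $\beta$ we have $H^{-1}(s_{\la+w})\geq c\|(\la+w)^-\|^2\geq c\|\la+w\|^2-C$. For $k\notin I$, the vector $N_k\la$ is a non-zero lattice vector. So \eqref{norm2} gives
\begin{equation}\label{decay}
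\min_{w\in W_I}H^{-1}(s_{\la+w})\geq c\,(\ell_I+\ell_I^{-1}|\la|^2)-C.
\end{equation}

\subsection{Proof of Proposition \ref{estimates}}

(a) For $u\in\cU^+$ we have $H(p)\geq c\|p\|^2$. By \eqref{norm1},
$$
H(p_m)\geq c\Big(|m|^2+\sum_{k\in I\ {\rm active}}\ell_k\Big).
$$
Sum \eqref{bound} over the pairs $(\la,m)$ with a given $I$ and a given set of active indices, using \eqref{decay}. The result is at most $C\exp(-c\sum_{k\ {\rm active}}\ell_k)$, locally uniformly in $(t,u)$. This is integrable in our coframe. If $u=0$ and $\alpha$ is smooth, no singular factor with $k\in I$ occurs, and the bound $H(p_m)\geq c|m|^2$ suffices.

The forms $d\ell_k\wedge\vartheta(\alpha)$ are integrable too. For active $k$ this follows from the same bound, and for inactive $k$ the new singularity is $1/|z_k|$. Apply Stokes' theorem with the cut-off function $\prod_k\rho(\ell_k/R)$, where $\rho$ has compact support and equals $1$ near $0$. The error is $O(1/R)$. Hence $d\vartheta(\alpha)=\vartheta(Q\alpha)$ as currents on $S$, which proves (a).

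\medskip

(b) Now $H(p)\geq c|p|^2+c\ep\|p\|^2$, and \eqref{decay} holds uniformly in $\ep\leq1$. For $k\in I$, the singular factors come only from $\omega_{\ep u}$. They therefore occur only as $\ep\ell_k$, $\ep\,d\ell_k$ and $\ep\,d\theta_k$, and they are accompanied by the decay $e^{-c\ep\ell_k}$.

The monomials containing neither $\ep\,d\ell_k$ nor $\ep\,d\theta_k$, for any $k\in I$, add up to a form bounded by a fixed integrable function. The sum of the others tends to zero pointwise and has $L^1$ norm $O(\ep)$. Indeed, one such factor contributes $\ep/|z_k|$, while both together contribute $\ep^2\int e^{-c\ep\ell_k}d\ell_k=O(\ep)$. Since $\vartheta^{1,\ep u}_\beta(\alpha)$ converges pointwise on $S^\circ$ to $\vartheta^{1,0}_\beta(\alpha)$, dominated convergence proves (b).

\medskip

(c) For $t=0$ and $u=v^{-1}$ we have $\pi^2H^{-1}(s_\la)=2\pi\|\la^-\|_v^2$. Also $v[\la+w]=v[\la]$ for $w\in W_I$. After multiplication by $e^{-\pi v[\la]}$, the exponential in \eqref{bound} becomes
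$$
\exp\Big(-\tfrac12H(p_m)-\pi\min_{w\in W_I}\|\la+w\|_v^2\Big).
$$
We can now sum over all $\la$, as in (a), without fixing $\beta$. Put $R=|v|+|v^{-1}|$. The constants in the exponent are at least $c/R$, and the prefactor in \eqref{bound} grows polynomially in $R$. Hence the sum and the integral are bounded by a polynomial in $R$.

\medskip

(d) Over the product of the sector with a small ball in $A_x$, the sheets of $\N_\beta$ are indexed by classes $\xi$ in a translate of a lattice. Let $\la$ be the image of $\xi$ in $L$, and define $I$ as above. By \eqref{norm1}, $|s_\xi|\geq c\|\la^-\|$. Since $\beta$ is fixed, \eqref{norm2} gives
$$
\ell_I+|\la\bmod W_I|\leq C(1+|s_\xi|^2).
$$
Write $\xi=\xi'+w$, with $w\in\widetilde W_I$ and $|\xi'|\leq C|\la\bmod W_I|$. The map $s$ is injective on $\widetilde W_I$, so \eqref{orbit} gives $|w|\leq C(|s_\xi|+\ell_I|\xi'|)$. Altogether,
\begin{equation}\label{proper}
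\ell_I+|\xi|\leq C(1+|s_\xi|)^4.
\end{equation}

Thus a set $\{|s|\leq R\}$ meets only finitely many sheets, and on each of them it stays away from the divisors $z_k=0$ with $k\notin I$. The sheet extends across the remaining boundary divisors, because $\xi$ vanishes on their vanishing cycles. The part of $\N_\beta$ over $S^\circ$ is dense, so $|s|$ is proper.

Finally, use the coframe with $d\ell_k,d\theta_k$ for $k\notin I$. In it, $\Upsilon_t$ is bounded by a polynomial in $t^{\pm1}$, $|\xi|$ and $\ell_I$, times $e^{-c|s|^2/t}$. By \eqref{proper}, this is integrable on each sheet and summable over the sheets. On $\{|s|\geq1\}$ the total is $O(e^{-c/t})$ as $t\to0$.
\qed

\end{document}
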